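\documentclass[11pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\coker}{Coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\slope}{slope}

\begin{document}
\title{A short proof of the dichotomy for generic cokernel bundles}
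\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Brambilla says that, for suitable bundles $E$ and $F$ on $\PP^N$,
the cokernel of a generic map $E^s\to F^t$ is simple or else splits into copies
of two consecutive Fibonacci bundles. We give a self-contained proof, in which
simplicity comes from one inequality and the splitting from one isomorphism of
cokernels. Kac's theorem on quivers is not used, and the rigidity hypotheses of
the original statement turn out to be unnecessary.
\end{abstract}
\maketitle

\section{Introduction}
Let $E$ and $F$ be vector bundles of ranks $e$ and $f$ on the complex
projective space $\PP^N$, $N\geq2$. Following Brambilla \cite{Bra08}, we impose
the \emph{basic hypotheses}
\begin{gather}
\End E=\End F=\CC,\qquad \Hom(F,E)=\Ext^1(F,E)=0,\label{h1}\\
E^*\otimes F\text{ is globally generated},\qquad
w:=\dim\Hom(E,F)\geq3,\label{h2}
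\end{gather}
and we study the \emph{cokernel bundles}
\begin{equation}\label{res}
0\to E^s\xrightarrow{\mu}F^t\to C\to0.
\end{equation}
The word \emph{generic} always refers to a nonempty Zariski open set, here in
$\Hom(E^s,F^t)$. Repeated mutation of the pair $C_0=E$, $C_1=F$ produces the
\emph{Fibonacci bundles} $C_k$, whose definition is recalled in
Section~\ref{sec:fib}. Put
\[q(s,t)=s^2-wst+t^2.\]

\begin{mainthm}
Assume \eqref{h1} and \eqref{h2}. Let $s,t\geq0$ be integers with
$tf-se\geq N$, and let $C$ be a generic bundle as in \eqref{res}.
\begin{enumerate}
\item[\rm(a)] $C$ is simple if and only if $q(s,t)\leq1$.
\item[\rm(b)] If $q(s,t)\geq0$, then $C\cong C_k^n\oplus C_{k+1}^m$ for unique
integers $k\geq1$, $n\geq1$, $m\geq0$.
\end{enumerate}
\end{mainthm}

These are Theorems 4.3 and 6.3 of \cite{Bra08}, except that (b) is proved there
under the further assumption
\begin{equation}\label{h3}
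\Ext^1(E,E)=\Ext^1(F,F)=\Ext^2(F,E)=0.
\end{equation}

Part (a) was first obtained for Steiner bundles, where $E=\OO$ and $F=\OO(1)$,
in \cite{Bra05}. That proof treats $q\leq0$ through Jordan forms and a case
analysis of a system of four inequalities, and $q=1$ through helices. The
general case in \cite{Bra08} quotes the resulting statement on matrices, which
is also contained in a theorem of Kac \cite[Theorem 4]{Kac}. Jardim and Prata
\cite{JP} reproved (a) by an equivalence with a category of representations of
the Kronecker quiver, quoting Kac and Schofield for the same statement. The
short argument of Schofield \cite[Theorem 4.1]{Sch01} in turn reduces it, by
reflection functors, to Kac's theorem on the fundamental region; see also
\cite[Corollary 1.2.2]{BF} and the references there. As for (b), the proof in
\cite{Bra08} first shows, by three separate inductions, that the $C_k$ are
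bundles, that they have resolutions \eqref{res}, and that they satisfy a list
of $\Hom$ and $\Ext$ identities. It then appeals to rigidity.

We make two simplifications. For (a), we take the kernel and the image of a
nonzero singular endomorphism and show that $q\geq2|\delta|$, where $\delta$ is
the determinant of their dimension vectors. This settles the whole range
$q\leq1$ at once, with no normal forms, reflections or fundamental region. For
(b), we define the $C_k$ merely as sheaves and prove the decomposition
\emph{first}, using nothing but their definition. Their local freeness and
their resolutions are then consequences, and no $\Ext$ group has to be computed.

Several ingredients are borrowed, although we prove them all. The lifting
of morphisms in Lemma~\ref{lift} is from \cite[Section 4]{Bra08} and
\cite[Theorem 3.5]{JP}. Lemma~\ref{count} is the standard dimension count for
subrepresentations \cite{Sch92}. It is applied to two complementary dimension
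vectors already in \cite{Bra05}, and Reineke \cite[Lemma 3.2]{Rei} derives from
it, for $q\leq0$, a slope bound close to ours. The descent behind (b) is the
reflection of Bernstein, Gelfand and Ponomarev \cite{BGP}, used for vector
spaces in \cite[Theorem 4.1]{Sch01}; we perform it directly on sheaves.

Section~\ref{sec:pre} collects two elementary lemmas. Part (a) is proved in
Section~\ref{sec:simple}, and part (b) in Sections~\ref{sec:fib}
and~\ref{sec:nonsimple}. Section~\ref{sec:app}, which is not needed for the Main
Theorem, recovers from it the results of \cite{Bra08} on rigidity and on the
stability of exceptional Steiner bundles.

\section{Preliminaries}\label{sec:pre}
Fix a basis $x_1,\dots,x_w$ of $W=\Hom(E,F)$. A \emph{tuple of size $(s,t)$} is
a family $M=(M_1,\dots,M_w)$ of linear maps $\CC^s\to\CC^t$. We identify it with
the morphism $\mu=\sum_jM_j\otimes x_j\colon E^s\to F^t$.

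\begin{lemma}\label{ranks}
We have $ef\leq w-1$. If $tf-se\geq N$, a generic $\mu\colon E^s\to F^t$ is
injective on every fibre.
\end{lemma}
\begin{proof}
The surjection $\OO^w\to E^*\otimes F$ is not an isomorphism, since the dual of
its target has no sections by \eqref{h1}. Hence $ef<w$. For each $z\in\PP^N$ the
evaluation $\Hom(E^s,F^t)\to\Hom(E_z^s,F_z^t)$ is onto, so the $\mu$ which are
not injective at $z$ have codimension at least $tf-se+1>N$. As $z$ varies, they
sweep out a proper closed subset.
\end{proof}

\subsection{The Fibonacci sequence}
Let $a_0=0$, $a_1=1$ and $a_{k+1}=wa_k-a_{k-1}$. By induction,
$a_k>(w-1)a_{k-1}\geq0$ for $k\geq1$. Write $v_k=(a_{k-1},a_k)$, so that
$v_1=(0,1)$ and $v_2=(1,w)$. The linear automorphism $T(s,t)=(t,wt-s)$ preserves
$q$ and sends $v_k$ to $v_{k+1}$; in particular $q(v_k)=1$. The discriminant
$w^2-4$ lies strictly between $(w-1)^2$ and $w^2$, so it is not a square, and
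\begin{equation}\label{nonzero}
q(s,t)\neq0\quad\text{for all }(s,t)\in\ZZ^2\setminus\{0\}.
\end{equation}

\begin{lemma}\label{numbers}
If $t>s\geq0$ and $q(s,t)\geq1$, then $(s,t)=nv_k+mv_{k+1}$ for unique integers
$k\geq1$, $n\geq1$, $m\geq0$.
\end{lemma}
\begin{proof}
Put $s'=ws-t$. An expression with $k=1$ forces $s'=-n<0$, and one with $k\geq2$
forces $s'=na_{k-2}+ma_{k-1}\geq0$. So if $s'<0$, the one solution is
$(k,n,m)=(1,-s',s)$. If $s'\geq0$, then $s't=s^2-q(s,t)<st$ gives $s'<s$. By
induction on $s$ the lemma holds for $(s',s)=T^{-1}(s,t)$, and we apply $T$.
\end{proof}

\section{Simplicity}\label{sec:simple}

\begin{lemma}\label{lift}
Let $C,C'$ have resolutions \eqref{res} given by tuples $M,M'$ of size $(s,t)$.
There is a linear isomorphism, compatible with composition,
\[\Hom(C,C')\cong\{(A,B)\in\End\CC^s\times\End\CC^t:\ BM_j=M'_jA
\text{ for all }j\}.\]
\end{lemma}
\begin{proof}
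By \eqref{h1} the map $\Hom(F^t,F^t)\to\Hom(F^t,C')$ is bijective. So a morphism
$C\to C'$ lifts to a unique $B\in\End(F^t)=\End\CC^t$, which restricts to a
unique $A\in\End(E^s)=\End\CC^s$ with $B\mu=\mu'A$. Conversely, such a pair
induces a morphism of the cokernels.
\end{proof}

Call a pair of subspaces $U\subset\CC^s$, $U'\subset\CC^t$ \emph{invariant} for
$M$ if $M_jU\subset U'$ for all $j$.

\begin{lemma}\label{count}
For generic $M$, every invariant pair of dimensions $(s_1,t_1)$ and
codimensions $(s_2,t_2)$ satisfies $ws_1t_2\leq s_1s_2+t_1t_2$.
\end{lemma}
\begin{proof}
The pairs of given dimensions form a product of Grassmannians of dimension
$s_1s_2+t_1t_2$. The invariance of a fixed pair imposes $ws_1t_2$ independent
linear conditions on $M$. So for each of the finitely many $(s_1,t_1)$ which
violate the inequality, the tuples with such an invariant pair lie in a proper
closed subset.
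\end{proof}

In view of Lemma~\ref{ranks}, the next statement contains part (a) of the Main
Theorem.

\begin{theorem}\label{simple}
Suppose that $t>0$ and that a generic $\mu\colon E^s\to F^t$ is injective. Then
its cokernel $C$ is simple if and only if $q(s,t)\leq1$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lift}, $\End C$ is defined by $wst$ linear equations in $s^2+t^2$
unknowns. Thus $\dim\End C\geq q(s,t)$, which proves one implication.

Now let $q(s,t)\leq1$. If $s=0$ then $C=F$, so let $s>0$, and suppose that $C$
has a non-scalar endomorphism $(A,B)$. Subtracting a scalar, we can make $B$
singular. Then
\[(\Ker A,\Ker B)\qquad\text{and}\qquad(\im A,\im B)\]
are nonzero invariant pairs whose dimension vectors add up to $(s,t)$. Call these
vectors $(s_1,t_1)$ and $(s_2,t_2)$, in an order for which
$\delta=s_1t_2-s_2t_1\geq0$. We have $s_1t_2>0$: otherwise $s_2t_1=0$ as well,
and $\left(\begin{smallmatrix}s_1&t_1\\s_2&t_2\end{smallmatrix}\right)$ would
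have a zero row or column. So Lemma~\ref{count} gives
\[w\leq\frac{t_1}{s_1}+\frac{s_2}{t_2}
=\Bigl(\frac ts-\frac{\delta}{ss_1}\Bigr)
+\Bigl(\frac st-\frac{\delta}{tt_2}\Bigr).\]
Multiplying by $st$, we find
\[q(s,t)\geq\delta\Bigl(\frac t{s_1}+\frac s{t_2}\Bigr)
\geq\delta\Bigl(\frac{t_2}{s_1}+\frac{s_1}{t_2}\Bigr)\geq2\delta.\]
Hence $\delta=0$ and, by \eqref{nonzero}, $q(s,t)=1$. But $\delta=0$ makes
$(s_1,t_1)$ an integer point in the interior of the segment from $0$ to $(s,t)$.
So $s$ and $t$ have a common factor greater than $1$, which contradicts
$q(s,t)=1$.
\end{proof}

\section{Fibonacci bundles on $\PP^N$}\label{sec:fib}
We define coherent sheaves $C_h$ and morphisms
$x_{h,1},\dots,x_{h,w}\colon C_h\to C_{h+1}$ for $h\geq0$. Start from $C_0=E$,
$C_1=F$ and $x_{0,j}=x_j$. Given the $x_{h,j}$, define $C_{h+2}$ by the exact
sequence
\begin{equation}\label{mutation}
C_h\xrightarrow{\ i=(x_{h,1},\dots,x_{h,w})\ }C_{h+1}^w
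\xrightarrow{\ p\ }C_{h+2}\to0,
\end{equation}
and let $x_{h+1,j}$ be the restriction of $p$ to the $j$-th summand. This is the
recursion of \cite[Theorem 5.1]{Bra08}, written in the basis $(x_j)$ of $W$ and
the dual basis of $W^*$. We do not yet claim that $i$ is injective or that the
$C_h$ are locally free.

For a tuple $M$ of size $(s,t)$ put
\[\Phi_h(M)=\coker\Bigl(\sum_jM_j\otimes x_{h,j}\colon C_h^s\to C_{h+1}^t\Bigr),\]
so that $\Phi_0(M)=\coker\mu$.

\begin{proposition}\label{descent}
Let $(s,t)=nv_k+mv_{k+1}$ with $k\geq1$ and $n,m\geq0$, and let $h\geq0$. For a
generic tuple $M$ of size $(s,t)$,
\[\Phi_h(M)\cong C_{h+k}^n\oplus C_{h+k+1}^m.\]
\end{proposition}
\begin{proof}
Let $\overline M=(M_1|\cdots|M_w)\colon(\CC^s)^w\to\CC^t$. The morphism which
defines $\Phi_h(M)$ factors as
\[\CC^s\otimes C_h\xrightarrow{\ 1\otimes i\ }
\CC^s\otimes C_{h+1}^w=(\CC^s)^w\otimes C_{h+1}
\xrightarrow{\ \overline M\otimes1\ }\CC^t\otimes C_{h+1},\]
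and the cokernel of $1\otimes i$ is $\CC^s\otimes C_{h+2}$. We use induction on
$k$, for all $h$ at once.

If $k=1$, then $s=m$ and $t=ws+n$. A generic $\overline M$ is the inclusion of a
direct summand of codimension $n$, whence
$\Phi_h(M)\cong C_{h+1}^n\oplus C_{h+2}^m$.

If $k\geq2$, put $s'=ws-t$, so that $(s',s)=nv_{k-1}+mv_k$ and $s'\geq0$. A
generic $\overline M$ is then surjective. Choose an injection
$K=(K_1,\dots,K_w)\colon\CC^{s'}\to(\CC^s)^w$ with image $\Ker\overline M$; it
is a tuple of size $(s',s)$. Now $\Phi_h(M)$ is the quotient of
$(\CC^s)^w\otimes C_{h+1}$ by the images of $K\otimes1$ and $1\otimes i$.
Dividing first by the image of $1\otimes i$, we obtain
\begin{equation}\label{reflection}
\Phi_h(M)\cong\coker\bigl((1\otimes p)\circ(K\otimes1)\bigr)=\Phi_{h+1}(K).
\end{equation}
The injections $K$ and the surjections $\overline M$ form two fibre bundles over
the Grassmannian of $s'$-dimensional subspaces of $(\CC^s)^w$, through $\im K$
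and $\Ker\overline M$. A nonempty open set of $K$'s therefore has open image in
the Grassmannian, and this image contains $\Ker\overline M$ for generic $M$. So
$K$ can be chosen generic, and the induction hypothesis applies to
$\Phi_{h+1}(K)$.
\end{proof}

\begin{corollary}\label{bundles}
For $k\geq1$ the sheaf $C_k$ is a simple vector bundle with a resolution
\[0\to E^{a_{k-1}}\to F^{a_k}\to C_k\to0.\]
Moreover the map $i$ in \eqref{mutation} is injective on every fibre.
\end{corollary}
\begin{proof}
Put $r_k=fa_k-ea_{k-1}$. Since $e\leq w-1$ and $a_k>(w-1)a_{k-1}$, we have
$r_k\geq1$. By Lemma~\ref{ranks}, a generic $\mu$ of size $Nv_k$ has a locally
free cokernel of rank $Nr_k$. This cokernel is $C_k^N$ by
Proposition~\ref{descent}, so $C_k$ is locally free of rank $r_k$. A generic
$\mu$ of size $v_k$ has cokernel $C_k$, hence is injective on fibres by
comparison of ranks. The same comparison applies to $i$, because
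$r_h+r_{h+2}=wr_{h+1}$ if we set $r_0=e$. Finally $C_k$ is simple by
Theorem~\ref{simple}, as $q(v_k)=1$.
\end{proof}

\section{Non-simple bundles}\label{sec:nonsimple}

\begin{proof}[Proof of part {\rm(b)} of the Main Theorem]
We have $t>0$, and $q(s,t)\geq1$ by \eqref{nonzero}. Also
$s\leq se<tf\leq(w-1)t$ by Lemma~\ref{ranks}. If $t\leq s$, this would give
$s^2+t^2<(w-1)st+st$, that is, $q(s,t)<0$. So $t>s$, and Lemma~\ref{numbers}
yields $(s,t)=nv_k+mv_{k+1}$. Proposition~\ref{descent} with $h=0$ now gives
$C\cong C_k^n\oplus C_{k+1}^m$.

Conversely, by Corollary~\ref{bundles}, any such isomorphism provides $C$ with a
resolution of size $nv_k+mv_{k+1}$. The size of a resolution is determined by
$C$, since $t=\dim\Hom(F,C)$ by \eqref{h1} and $se=tf-\rk C$. Uniqueness thus
follows from Lemma~\ref{numbers}.
\end{proof}

\begin{example}
On $\PP^2$ let $C$ be the cokernel of a generic map $\OO^4\to\OO(1)^{11}$. Here
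$w=3$, and \eqref{reflection} presents $C$ as the cokernel of a map
$C_1\to C_2^4$. Its four entries are generic combinations of
$x_{1,1},x_{1,2},x_{1,3}$, so a change of basis turns it into
$(x_{1,1},x_{1,2},x_{1,3},0)$. Thus $C\cong C_3\oplus C_2$.
\end{example}

\begin{remark}
So far we have only used that $\PP^N$ is an irreducible projective variety of
dimension $N$. The Main Theorem holds on every such variety.
\end{remark}

\section{Some applications}\label{sec:app}
The group $\GL(s)\times\GL(t)$ acts on the tuples of size $(s,t)$. By
Lemma~\ref{lift}, two injective maps $\mu$ are in the same orbit exactly when
their cokernels are isomorphic, and the stabilizer of $\mu$ is $\Aut C$, an open
subset of $\End C$. Hence
\begin{equation}\label{orbit}
\text{the orbit of $\mu$ has codimension }\dim\End C-q(s,t).
\end{equation}

\subsection{Rigidity}
This is where hypothesis \eqref{h3} enters.

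\begin{corollary}\label{rigid}
Assume also \eqref{h3}. A bundle $C$ as in \eqref{res} is rigid, that is,
$\Ext^1(C,C)=0$, if and only if the orbit of $\mu$ is dense. In particular all
the bundles $C_k^n\oplus C_{k+1}^m$, $k\geq1$, are rigid.
\end{corollary}
\begin{proof}
Applying $\Hom(F,-)$ and $\Hom(E,-)$ to \eqref{res} gives $\dim\Hom(F,C)=t$,
$\Ext^1(F,C)=0$ and $\dim\Hom(E,C)=wt-s$. The exact sequence
\[0\to\End C\to\Hom(F,C)^t\to\Hom(E,C)^s\to\Ext^1(C,C)\to0\]
then shows that $\dim\Ext^1(C,C)$ is the codimension in \eqref{orbit}. A generic
$\mu$ of size $nv_k+mv_{k+1}$ has cokernel $C_k^n\oplus C_{k+1}^m$ and is
injective by comparison of ranks, so these $\mu$ lie in a single, dense, orbit.
\end{proof}

\subsection{Stability of exceptional Steiner bundles}
Take $E=\OO$ and $F=\OO(1)$, which satisfy \eqref{h1}, \eqref{h2} and
\eqref{h3}. A bundle $S$ is \emph{exceptional} if it is simple and
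$\Ext^i(S,S)=0$ for $i>0$. The comparison of slopes below is Brambilla's; we
include it to show that it needs nothing beyond the preceding results.

\begin{theorem}[{\cite[Theorem 8.1]{Bra08}}]
Exceptional Steiner bundles on $\PP^N$, $N\geq2$, are slope stable.
\end{theorem}
\begin{proof}
Let $S$ be such a bundle, with a resolution of size $(s,t)$; clearly $t>s$. By
Corollary~\ref{rigid} and \eqref{orbit}, $S$ is generic and $q(s,t)=1$. Being
simple, $S$ is one of the $C_k$, by Lemma~\ref{numbers} and
Proposition~\ref{descent}. Now $C_k$ has degree $a_k$ and rank
$r_k=a_k-a_{k-1}$, so
\[\slope(C_{k+1})-\slope(C_k)=\frac{q(v_k)}{r_kr_{k+1}}=\frac1{r_kr_{k+1}}.\]

The line bundle $C_1$ is stable. Suppose that $C_k$ is stable and $C_{k+1}$ is
not. Choose a nonzero torsion-free quotient $Q$ of $C_{k+1}$ of least rank with
$\slope(Q)\leq\slope(C_{k+1})$. Then $Q$ is stable and $\rk Q<r_{k+1}$. We have
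$\slope(Q)\leq\slope(C_k)$, since a positive difference would be at least
$1/(r_k\rk Q)>1/(r_kr_{k+1})$. By \eqref{mutation}, some composite
$g\colon C_k\to C_{k+1}\to Q$ is nonzero. As $C_k$ and $Q$ are stable, $g$ is
injective and they have the same rank and degree. So $g$ is an isomorphism
outside codimension two, and it identifies $C_k$ with $Q^{**}$. This makes $C_k$
a proper direct summand of the simple bundle $C_{k+1}$, a contradiction.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BGP}
I.~N. Bernstein, I.~M. Gelfand and V.~A. Ponomarev, Coxeter functors and
Gabriel's theorem, Russian Math. Surveys \textbf{28} (1973), no.~2, 17--32.

\bibitem{BF}
Daniel Bissinger and Rolf Farnsteiner, Representations of Kronecker quivers and
Steiner bundles on Grassmannians, arXiv:2403.00079 (2024).

\bibitem{Bra05}
Maria Chiara Brambilla, Simplicity of generic Steiner bundles, Boll. Unione Mat.
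Ital. (8) \textbf{8-B} (2005), 723--735; arXiv:math/0309406.

\bibitem{Bra08}
Maria Chiara Brambilla, Cokernel bundles and Fibonacci bundles, Math. Nachr.
\textbf{281} (2008), 499--516; arXiv:math/0505290.

\bibitem{JP}
Marcos Jardim and Daniela M. Prata, Vector bundles on projective varieties and
representations of quivers, Algebra Discrete Math. \textbf{20} (2015), no.~2,
217--249; arXiv:1509.04493.

\bibitem{Kac}
Victor G. Kac, Infinite root systems, representations of graphs and invariant
theory, Invent. Math. \textbf{56} (1980), 57--92.

\bibitem{Rei}
Markus Reineke, Dimension expanders via quiver representations, J. Comb.
Algebra, doi:10.4171/JCA/79; arXiv:2202.07334.

\bibitem{Sch92}
Aidan Schofield, General representations of quivers, Proc. London Math. Soc. (3)
\textbf{65} (1992), 46--64.

\bibitem{Sch01}
Aidan Schofield, Birational classification of moduli spaces of representations
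of quivers, Indag. Math. (N.S.) \textbf{12} (2001), 407--432;
arXiv:math/9911014.

\end{thebibliography}
\end{document}
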